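\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\tp}{\operatorname{top}}

\begin{document}
\title{Iterated-Logarithm Bounds for the Online Bottleneck Matching Problem with Extra Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online bottleneck matching problem, requests arrive in a metric space and must be assigned at once to sites of total capacity $n$. The cost is the length of the longest assignment. For the sum of the lengths, doubling the capacities is known to give a constant competitive ratio. We ask whether the same holds for the bottleneck.

The answer is no. If the capacities are multiplied by any constant, every randomized algorithm still has ratio $\Omega(2^{\log^* n})$, even if it may split requests. We also give a deterministic $O(7^{\log^* n})$-competitive algorithm that multiplies the capacities by $1+\epsilon$, for any fixed $\epsilon>0$. It applies when requests are splittable, or when all capacities are at least $12\epsilon^{-1}\log n$. In both cases the optimal ratio is therefore $2^{\Theta(\log^* n)}$.
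\end{abstract}

\section{Introduction}
An instance of the online bottleneck matching problem (OBM) has a set $S$ of sites in a metric space with distance $d$. Site $s$ has an integer capacity $b_s\ge1$, and $n=\sum_s b_s\ge2$. The sites are known in advance. At most $n$ requests, which are points of the space, arrive one at a time. Each must be assigned irrevocably before the next is seen. An \emph{unsplittable} request goes to one site, while a \emph{splittable} request may be divided among several. The cost is the largest distance from a request to a site that receives a positive part of it.

Let $a_{rs}$ be the part of request $r$ sent to site $s$. The offline optimum $OPT$ is the least $\delta$ for which the following system has a nonnegative solution:
\[
\sum_{s}a_{rs}=1,\ \forall r;\qquad \sum_r a_{rs}\le b_s,\ \forall s;\qquad a_{rs}=0\ \text{ if } d(r,s)>\delta .
\]
This is a flow problem, so splitting does not change $OPT$. An online algorithm with \emph{augmentation} $c$ may place load $cb_s$ on site $s$. It is $\gamma$-competitive if its expected cost is at most $\gamma\cdot OPT$ on every request sequence. Logarithms have base 2, and $\log^* n$ is the number of logarithms needed to bring $n$ down to at most 1.

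\subsection{Related Work and Our Results}
Without augmentation, the optimal deterministic ratio is $\Theta(n)$, both for the sum of the distances and for the bottleneck \cite{KP93,IS}. For the sum, extra capacity removes the dependence on $n$. Kalyanasundaram and Pruhs \cite{KP00} showed that the algorithm Balance has a constant ratio with augmentation 2. With augmentation 3, even the greedy algorithm does \cite{AAP}.

Anthony and Chung \cite{AC} studied augmentation for the bottleneck. They showed that Greedy, Permutation and Balance all have linear ratio when unit capacities are doubled. With spare capacity, shortest augmenting paths have logarithmic length (see, e.g., \cite{GKS}), which gives ratio $O(\log n)$ if $OPT$ is known. These results leave open whether some algorithm has a constant ratio with constant augmentation. We know of no earlier lower bound in this setting that grows with $n$.

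We answer this question in the negative (Theorem \ref{thm:lower}). We also show that the growth rate $2^{\Theta(\log^* n)}$ is the right one for splittable requests and for logarithmic capacities (Theorem \ref{thm:upper}). The table gives the bounds for a fixed augmentation $c\ge2$. Ours hold for every fixed $c>1$.
\begin{center}
\begin{tabular}{c|c|c}
 & lower bound & upper bound (splittable, or $b_s\ge12\log n$)\\ \hline
previous best & $\Omega(1)$ & $O(n)$; \ $O(\log n)$ if $OPT$ is known\\ \hline
this paper & $\Omega(2^{\log^* n})$ & $O(7^{\log^* n})$
\end{tabular}
\end{center}
The lower bound covers unsplittable requests with unit capacities, which is the setting of \cite{AC}. Our upper bound does not, and we do not determine the optimal ratio there. Our algorithm solves a linear program of exponential size, so it is not a polynomial-time algorithm.

Several ingredients come from elsewhere. The adversary halves a set of sites at random, as in the load balancing lower bound of Azar, Naor and Rom \cite{ANR}. It plays on iterated $\mathbb Z_2$-homology covers, which Arzhantseva, Guentner and \v{S}pakula \cite{AGS} used in coarse geometry. Brandt and G\"ottlicher \cite{BG} proved a lower bound of the same form, $2^{\Omega(\log^* n)}$, on the locality of sinkless orientation. The recursion that replaces nearby numbers by the scale at which they differ is in the spirit of Cole and Vishkin \cite{CV} and of private interior point algorithms \cite{BNSV}. Our proofs do not rely on the theorems of these papers.

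\subsection{The Main Idea Behind Our Bounds}
By the minimax theorem, it is enough to face an adversary who announces a distribution over pairs, each consisting of a request sequence and a site whose load will be inspected. At every moment, the requests seen so far have a good offline matching. We let each request choose a later moment, and charge it to its partner in the matching of that moment. If the requests near a site choose only a few different moments, the site is charged only a few times.

This leads to an agreement problem. Nearby points hold numbers in $\{0,\dots,n\}$, and they need short lists that share a number within the range of those held. It suffices to agree on the scale at which the numbers differ, and then to round at that scale. The scale is a number of size about $\log n$, so we can recurse. There are about $\log^* n$ rounds, and each multiplies the radius by a constant.

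The lower bound runs this recursion backwards. Each round of the construction exponentiates the size of a graph and doubles the distance that the algorithm is forced to pay.

\section{An Improved Online Algorithm}\label{sec:alg}
Fix $\epsilon\in(0,1]$. Constants in this section and the next may depend on $\epsilon$. We treat unsplittable requests here, and deduce the splittable case in Section \ref{sec:analysis}.
\begin{assumption}\label{ass}
$b_s\ge12\epsilon^{-1}\log n$ for all $s\in S$.
\end{assumption}

We call a unit of capacity a \emph{server}, and keep each server in a \emph{slot}. Site $s$ has $b_s+\lfloor\epsilon b_s/3\rfloor$ \emph{main} slots, and $\lfloor\epsilon b_s/3\rfloor$ slots in each of two \emph{reserves}. By Assumption \ref{ass}, $\lfloor\epsilon b_s/3\rfloor\ge\epsilon b_s/4$. Initially each slot holds a server of its own site.

Let $\delta$ be the optimum for the requests seen so far, including the current one. If it is positive, we round it up to an integer power of 2. A \emph{phase} is a maximal period in which $\delta$ is constant. The phases use the two reserves alternately. The algorithm has four steps.

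Step 1. We give the request a main slot if there is a short augmenting path, and reject it otherwise.

Step 2. We assign a rejected request fractionally, keeping all loads small.

Step 3. We round this assignment to one slot of the current reserve.

Step 4. When the phase changes, we refill the reserve that was just used.

\subsection{Step 1: Filtering}
Let $h$ be a positive integer, fixed in Step 2. For bookkeeping, each accepted request is \emph{attached} to a site within distance $\delta$ of it. The number of requests attached to $s$ equals the number of empty main slots of $s$. A site is \emph{full} if all its main slots are empty. Draw an arc from $s$ to $s'$ if some request attached to $s$ is within distance $\delta$ of $s'$.

Given a request $r$, find a shortest directed path $s_1,\dots,s_i$ such that $d(r,s_1)\le\delta$ and $s_i$ is not full. If there is none with $i\le h$, \emph{reject} $r$. Otherwise attach $r$ to $s_1$, move one attached request along each arc of the path, and let $r$ empty a main slot of $s_i$. Moving an attachment does not change any real assignment. No request is rejected while $\delta=0$.

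\begin{lemma}\label{lem:filter}
This step has the following properties.

\textup{[\textbf{1a}]}. An accepted request is within distance $2h\delta$ of the site of its slot.

\textup{[\textbf{1b}]}. Let $X$ be a set of requests rejected in the current phase. The sites within distance $2h\delta$ of $X$ have total capacity at least $(1+\epsilon/4)^{h-1}|X|$.
\end{lemma}
\noindent The argument is the usual one for shortest augmenting paths, and is given in Appendix \ref{app:filter}.

\subsection{Step 2: Obtaining a Fractional Assignment}
Let $G$ be a graph on a set $V$ of $n$ vertices, and let $B(x,i)$ be the set of vertices at most $i$ edges away from $x$. A sequence $x_1,\dots,x_t$ of vertices is \emph{admissible} if there are distinct $y_1,\dots,y_t$ with $y_j\in B(x_j,1)$ for all $j$.

The admissible sequences are the \emph{nodes} of a finite tree. Its root $o$ is the empty sequence. We write $v\preceq u$ if $v$ is a prefix of $u$, possibly equal to it. The length of $v$ is $|v|\le n$, and its last vertex is $x_v$.

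\begin{definition}
A \emph{flow} is a nonnegative function $f$ on the nodes such that $f(v)$ is at least the sum of $f$ over the children of $v$.
\end{definition}

The next lemma is the core of the upper bound. It is proved in Appendices \ref{app:select}--\ref{app:charge}.
\begin{lemma}\label{lem:charge}
There are $R=O((\log^*n)^2\,6^{\log^*n})$ and $K=2^{O(\log^*n)}$, depending only on $n$, with the following property. For any flows $\mu_y$, $y\in V$, there are nonnegative functions $\nu_y$ on the nodes such that
\begin{align}
\sum_{z\succeq v}\ \min_{y\in B(x,1)}\nu_y(z)&\ge\min_{y\in B(x,R)}\mu_y(v)&&\text{for all $x\in V$ and all nodes $v$},\label{eq:cover}\\
\sum_z\nu_y(z)&\le K\mu_y(o)&&\text{for all $y\in V$}.\label{eq:mass}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:frac}
There is a deterministic online algorithm that, on any admissible sequence, spreads one unit over $B(x,R)$ for each arriving vertex $x$, and puts total load at most $K$ on every vertex.
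\end{lemma}
\begin{proof}
An algorithm is a choice of a probability vector on $B(x_v,R)$ for each node $v\ne o$. For a vertex $y$ and a leaf $u$, the load of $y$ after the sequence $u$ is linear in these vectors. By the minimax theorem, it suffices to achieve expected load at most $K$ against each fixed distribution on pairs $(y,u)$.

Let $\mu_y(v)$ be the probability that the pair has vertex $y$ and a leaf $u\succeq v$. These are flows, and $\sum_y\mu_y(o)=1$. At node $v$, use the vertex $y\in B(x_v,R)$ with the least $\mu_y(v)$. The expected load is
\[
\sum_{v\ne o}\ \min_{y\in B(x_v,R)}\mu_y(v)
\le\sum_z\ \sum_{o\ne v\preceq z}\ \min_{y\in B(x_v,1)}\nu_y(z)
\le\sum_z\sum_{y\in V}\nu_y(z)\le K .
\]
The first inequality is (\ref{eq:cover}), the second holds because $z$ is admissible, and the third is (\ref{eq:mass}).
\end{proof}

Set $J=\lceil12K/\epsilon\rceil$. Let $h$ be the least integer with $(1+\epsilon/4)^{h-1}\ge J$, and put $\rho=(4R+1)h$.

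In each phase with $\delta>0$ we start a new run of the algorithm of Lemma \ref{lem:frac}. The set $V$ consists of $b_s$ copies of each site $s$, and two copies are adjacent if their distance is at most $4h\delta$. For a rejected request $r$, pick a vertex $x(r)$ within distance $\delta$ of $r$. Feed $x(r)$ to the algorithm $J$ times, and average the $J$ answers.

By property \textbf{1b} and Hall's theorem, each rejected request $r$ can be given $J$ private vertices within distance $2h\delta$. These lie in $B(x(r),1)$, so the sequence that we feed is admissible. We obtain the following properties.

\medskip
[\textbf{2a}]. A rejected request is spread over sites within distance $\rho\delta$.

[\textbf{2b}]. The fractional load of site $s$ in the phase is at most $Kb_s/J\le\epsilon b_s/12$.

\subsection{Step 3: Rounding to a Slot}
We use a pessimistic estimator \cite{Rag}. Let $Y_s$ be the fractional load of $s$ in the current phase, and let $Z_s$ be the number of slots emptied at $s$ in the current reserve. Define
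\[
\Phi=\sum_{s\in S}2^{Z_s-2Y_s}.
\]
Given the fractional assignment $(a_s)$ of a rejected request, first add it to $Y$. Then let the request empty a reserve slot at the site $s$ with $a_s>0$ that makes $\Phi$ smallest.

\begin{lemma}\label{lem:round}
At all times $Z_s\le\epsilon b_s/4$. So a reserve that starts the phase with all its slots filled does not run out.
\end{lemma}
\begin{proof}
If site $s$ were chosen with probability $a_s$, its term in $\Phi$ would be multiplied in expectation by $(1+a_s)4^{-a_s}\le1$. Hence $\Phi$ never increases, and $\Phi\le n$. This gives $Z_s\le2Y_s+\log n\le\epsilon b_s/6+\epsilon b_s/12$, by property \textbf{2b} and Assumption \ref{ass}.
\end{proof}

\subsection{Step 4: Refilling the Reserve}
A newly arrived request is assigned to the server that it finds in the slot it empties. If its arrival opens a phase, we first do the following.

Each request $r$ rejected in the previous phase emptied one slot of the previous reserve. We pass $r$ through Steps 1--3 again, with the new $\delta$. It is now either accepted or counted as rejected in the new phase, and it draws a server from a slot. Since $r$ has already been served, we put this server into the slot that $r$ emptied in the previous reserve. Thus that reserve is completely filled before it is used again.

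A slot may now hold a server that belongs to another site. The next lemma bounds the effect of this.
\begin{lemma}\label{lem:refill}
In a phase with value $\delta$, each request draws a server within distance $\frac52\rho\delta$.
\end{lemma}
\begin{proof}
We show by induction that, at the end of the phase, each server in a slot is within distance $3\rho\delta$ of the site of that slot. Both claims hold in the first phase, where nothing is refilled.

Let $\delta'\le\delta/2$ be the value of the previous phase. No slot refilled in the current phase is emptied in it. By properties \textbf{1a} and \textbf{2a}, a drawn server is therefore within distance $\rho\delta+3\rho\delta'\le\frac52\rho\delta$ of the request. If it is put into an old slot, it is within distance $\frac52\rho\delta+\rho\delta'\le3\rho\delta$ of the site of that slot.
\end{proof}

\section{Analysis}\label{sec:analysis}
Site $s$ supplies at most $(1+\epsilon)b_s$ servers, and each server is assigned at most once. Since $\delta\le2\,OPT$, Lemma \ref{lem:refill} bounds the cost by $5\rho\cdot OPT$. We have $h=O(\log^*n)$, so
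\[
\rho=O\big((\log^*n)^3\,6^{\log^*n}\big)=O(7^{\log^*n}).
\]

For splittable requests and arbitrary capacities, let $q=\max\{n,\lceil(24/\epsilon)^2\rceil\}$. Multiply the capacities by $q$, and treat each request as $q$ unsplittable requests. The optimum does not increase, and $\log^*(qn)=\log^*n+O(1)$. Assumption \ref{ass} holds, because $12\epsilon^{-1}\log(qn)\le24\epsilon^{-1}\sqrt q\le q$. We have proved the following.

\begin{theorem}\label{thm:upper}
Fix $\epsilon\in(0,1]$. Suppose that requests are splittable, or that $b_s\ge12\epsilon^{-1}\log n$ for all $s$. Then OBM has a deterministic $O(7^{\log^*n})$-competitive algorithm with augmentation $1+\epsilon$, in every metric space.
\end{theorem}

\section{A Lower Bound}
The sites will be the vertices of a graph, and the requests will be midpoints of edges. The adversary always issues a forest, so that each request can be given one of its own endpoints.

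Let $H=(V,E)$ be a loopless multigraph with ordered edges $e_1,\dots,e_m$, and let $k\ge0$. Distances between edges are measured in the line graph. Let $\tp(i)$ be the largest $j$ such that $e_j$ is within distance $k$ of $e_i$.

\begin{definition}
$H$ is \emph{$k$-sparse} if $E_t=\{e_i\mid i\le t\le\tp(i)\}$ is a forest for every $t$.
\end{definition}

The \emph{lift} $H'$ of $H$ has vertex set $V\times\{0,1\}^m$. For each edge $e_i=uv$ and each $z\in\{0,1\}^m$, it has an edge \emph{over} $e_i$ from $(u,z)$ to $(v,z')$, where $z'$ is $z$ with coordinate $i$ flipped. Each vertex $(u,z)$ meets exactly one edge over each edge at $u$. So a non-backtracking walk in $H'$ projects to a non-backtracking walk in $H$.

For an edge $e'$ over $e_i$, let $N(e')$ be the set of vertices at most $k$ edges away from an endpoint of $e'$. All vertices of $N(e')$ agree in the coordinates above $\tp(i)$. For $w\in\{0,1\}^m$, let $Q(w)$ be the set of edges $e'$ for which these common coordinates agree with $w$. It contains exactly $2^{\tp(i)}$ edges over $e_i$.

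\begin{lemma}\label{lem:lift}
Let $H$ be $k$-sparse. Then (1) every $Q(w)$ is a forest, and (2) the edges of $H'$ can be ordered so that $H'$ is $(2k+1)$-sparse.
\end{lemma}
\begin{proof}
(1) Let the \emph{rank} of $(u,z)$ be the largest coordinate in which $z$ differs from $w$, or 0 if $z=w$. Suppose that $Q(w)$ contains a cycle, and let $t$ be the largest rank on it.

Consider an edge of the cycle that lies over $e_i$ and has an endpoint of rank $t$. Its endpoints differ in coordinate $i$, so $i\le t$. It belongs to $Q(w)$, so $t\le\tp(i)$. Thus $e_i\in E_t$. Its other endpoint has rank $t$ if $i<t$, and a smaller rank if $i=t$.

If the whole cycle has rank $t$, it projects to a closed non-backtracking walk in $E_t$. Otherwise take a maximal stretch of vertices of rank $t$, together with the two edges that bound it. This projects to a non-backtracking walk in $E_t$ that uses $e_t$ twice. Neither walk can exist in a forest.

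(2) Read each $z$ as a binary number, with coordinate $m$ the most significant. Let $lo(e')$ and $hi(e')$ be the smallest and largest number that occur in $N(e')$. If $lo(e')\le w\le hi(e')$, then $e'\in Q(w)$.

Order the edges $e'_1,e'_2,\dots$ by nondecreasing $lo$. Fix $t$ and let $w=lo(e'_t)$. Suppose that $i\le t\le j$ and that $e'_i$ is within distance $2k+1$ of $e'_j$. Then $N(e'_i)$ meets $N(e'_j)$, so
\[
lo(e'_i)\le w\le lo(e'_j)\le hi(e'_i).
\]
Hence all such edges $e'_i$ lie in the forest $Q(w)$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all integers $c\ge1$ and $n\ge2$, there is a metric space with $n$ sites of unit capacity in which every randomized algorithm with augmentation $c$ has competitive ratio at least $2^{\log^*n-\log^*(8c)-2}$. This holds for splittable and for unsplittable requests.
\end{theorem}
\begin{proof}
Let $p=\log^*n-\log^*(8c)-2$. We may assume $p\ge0$. Let $H_0$ consist of two vertices and $4c$ parallel edges. It is $0$-sparse. Let $H_{i+1}$ be the lift of $H_i$. By Lemma \ref{lem:lift}, $H_i$ is $(2^i-1)$-sparse. Each $H_i$ has $2c$ times as many edges as vertices.

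The numbers of edges satisfy $m_{i+1}=m_i2^{m_i}$, so $2m_{i+1}\le2^{2m_i}$. Thus $\log^*(2m_{p+1})\le p+1+\log^*(8c)<\log^*n$, and $H_{p+1}$ has fewer than $n$ vertices.

Take $H=H_p$ and $k=2^p-1$. Subdivide each edge of $H'$ into two edges of length 1, and truncate the shortest path metric at $2k+3$. The sites are the vertices of $H'$, padded to $n$ with points at distance $2k+3$ from all others.

Choose $w$ uniformly at random. Issue the midpoints of the edges of $Q(w)$ in nonincreasing order of $\tp$, breaking ties by a fixed order. Here an edge over $e_i$ has the value $\tp(i)$. By Lemma \ref{lem:lift}(1), $OPT=1$.

Let $e'$ be issued with $\tp(e')=j$. The requests up to $e'$ depend only on the coordinates of $w$ above $j$. So, given the past, each vertex of $N(e')$ lies in $V\times\{w\}$ with probability $2^{-j}$. Let $a(e')$ be the part of the request that the algorithm sends outside $N(e')$, and let
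\[
Y=\sum_{e'\in Q(w)}2^{-\tp(e')}a(e').
\]
The coefficients sum to $m$. Hence $Y\le m$, and the expected load on $V\times\{w\}$ is at least $m-\mathbb E[Y]$. This load never exceeds $c|V|=m/2$. So $\mathbb E[Y]\ge m/2$, and $Y>0$ with probability at least $1/2$. When $Y>0$ the cost is $2k+3$. The expected cost is therefore more than $2^p$.
\end{proof}

\begin{remark}
Repeating each request $b$ times gives the same bound for uniform capacity $b$, with $n/b$ in place of $n$. So the bound $\Omega(2^{\log^*n})$ also holds under Assumption \ref{ass}. If exactly $n$ requests are required, append requests at the sites that the optimum leaves unused.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AC} B.~M. Anthony and C.~Chung. Online bottleneck matching. \emph{J. Comb. Optim.} 27, 2014.
\bibitem{AAP} S.~Arndt, J.~Ascher and K.~Pruhs. Resource augmentation analysis of the greedy algorithm for the online transportation problem. arXiv:2307.08832, 2023.
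\bibitem{AGS} G.~Arzhantseva, E.~Guentner and J.~\v{S}pakula. Coarse non-amenability and coarse embeddings. \emph{Geom. Funct. Anal.} 22, 2012.
\bibitem{ANR} Y.~Azar, J.~Naor and R.~Rom. The competitiveness of on-line assignments. \emph{J. Algorithms} 18, 1995.
\bibitem{BG} S.~Brandt and T.~G\"ottlicher. A post-quantum lower bound for the distributed Lov\'asz local lemma. \emph{SODA}, 2026.
\bibitem{BNSV} M.~Bun, K.~Nissim, U.~Stemmer and S.~Vadhan. Differentially private release and learning of threshold functions. \emph{FOCS}, 2015.
\bibitem{CV} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control} 70, 1986.
\bibitem{GKS} A.~Gupta, A.~Kumar and C.~Stein. Maintaining assignments online: matching, scheduling, and flows. \emph{SODA}, 2014.
\bibitem{IS} R.~Idury and A.~Sch\"affer. A better lower bound for on-line bottleneck matching. Manuscript, 1992.
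\bibitem{KP93} B.~Kalyanasundaram and K.~Pruhs. Online weighted matching. \emph{J. Algorithms} 14, 1993.
\bibitem{KP00} B.~Kalyanasundaram and K.~Pruhs. The online transportation problem. \emph{SIAM J. Discrete Math.} 13, 2000.
\bibitem{Rag} P.~Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{J. Comput. Syst. Sci.} 37, 1988.
\end{thebibliography}

\newpage
{\large\bf APPENDIX}
\appendix

\section{Proof of Lemma \ref{lem:filter}}\label{app:filter}
\begin{proof}
Property \textbf{1a} holds because each arc has length at most $2\delta$.

For property \textbf{1b}, let $\lambda(s)$ be the least number of sites on a path from $s$ to a site that is not full, or $\infty$ if there is no such path. We claim that no $\lambda(s)$ decreases during a phase. We use shortest paths, so a request that is attached or moved goes to a site of least $\lambda$ among those within distance $\delta$ of it. Hence the old values satisfy $\lambda(s)\le\lambda(s')+1$ on every arc $ss'$ of the new graph. They also equal 1 at every site that is not full. This proves the claim.

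Let $S_i$ be the set of ends of paths that have at most $i$ sites and start within distance $\delta$ of $X$. Write $b(S_i)$ for its total capacity. All requests so far can be assigned within distance $\delta$, so $b(S_1)\ge|X|$. By the claim, all sites of $S_i$ are full for $i\le h$. So at least $(1+\epsilon/4)b(S_i)$ requests are attached to $S_i$. Every site within distance $\delta$ of these requests lies in $S_{i+1}$, which gives $b(S_{i+1})\ge(1+\epsilon/4)b(S_i)$. Finally, $S_h$ lies within distance $2h\delta$ of $X$.
\end{proof}

\section{Agreeing on a Number}\label{app:select}
From now on we work with the graph $G$ and the tree of Step 2. Let $T_1=n$ and $T_{\ell+1}=\lceil\log(T_\ell+1)\rceil$. Let $L$ be the first index with $T_L\le2$. Since $T_{\ell+1}/2\le\log(T_\ell/2)$ whenever $T_\ell\ge8$, we have $L\le\log^*n+O(1)$. Put $k=2^L$.

A \emph{block} of height $j$ is a set $\{i2^j,\dots,(i+1)2^j-1\}$ with $i\ge0$ an integer. Its \emph{landmarks} are its first element, its last element and, if $j\ge1$, the first element of its upper half. Note that $\{0,\dots,T_\ell\}$ lies in one block of height $T_{\ell+1}$.

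\begin{lemma}\label{lem:select}
For each $\tau:V\to\{0,\dots,n\}$ there are sets $\Sigma_\tau(y)$, $y\in V$, of at most $3^L$ integers each, with two properties. The set $\Sigma_\tau(y)$ depends only on the values of $\tau$ on $B(y,k)$. For each $x$, the sets $\Sigma_\tau(y)$ with $y\in B(x,1)$ have a common element $t$ such that $\min_{B(x,k)}\tau\le t\le\max_{B(x,k)}\tau$.
\end{lemma}
\begin{proof}
Let $\tau_1=\tau$. For $\ell<L$, let $\tau_{\ell+1}(x)$ be the least height of a block that contains all values of $\tau_\ell$ on $B(x,2^{L-\ell-1})$. Then $\tau_\ell\le T_\ell$.

Let $\Sigma_L(y)=\{0,1,2\}$. For $\ell<L$, let $\Sigma_\ell(y)$ consist of the landmarks of the blocks that contain $\tau_\ell(y)$ and have a height in $\Sigma_{\ell+1}(y)$. The set $\Sigma_\tau(y)=\Sigma_1(y)$ has the required size and depends only on $B(y,k)$.

Fix $x$. Let $C_\ell$ be the interval spanned by the values of $\tau_\ell$ on $B(x,2^{L-\ell}-1)$. We show by downward induction that the sets $\Sigma_\ell(y)$, $y\in B(x,1)$, share an element of $C_\ell$. For $\ell=L$, take $\tau_L(x)$.

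Let $j\in C_{\ell+1}$ be a shared element at level $\ell+1$. There are $x',x''\in B(x,2^{L-\ell-1}-1)$ with $\tau_{\ell+1}(x')\le j\le\tau_{\ell+1}(x'')$. By the first inequality, all $\tau_\ell(y)$ with $y\in B(x,1)$ lie in one block $I$ of height $j$. So the landmarks of $I$ are shared, and $I$ meets $C_\ell$. If $j=0$, we are done. Otherwise, by the second inequality, $C_\ell$ is not contained in one half of $I$. So it contains a landmark of $I$.
\end{proof}

\section{The Case of Comparable Flows}\label{app:flat}
A flow $f$ defines a random \emph{$f$-walk} down the tree. From a node $v$ with $f(v)>0$, it moves to each child $u$ with probability $f(u)/f(v)$, and otherwise it stops.

For a set $U$ of nodes, let $f(v\to U)$ be the sum of $f$ over the $\preceq$-minimal nodes of $\{u\in U\mid u\succeq v\}$. This equals $f(v)$ times the probability that the $f$-walk from $v$ visits $U$. We will use the following immediate fact.

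\medskip
$(*)$ If two flows are positive and within a factor $\Lambda$ of each other on $U\cup\{v\}$, then their probabilities of visiting $U$ from $v$ are within a factor $\Lambda^2$.
\medskip

Define the radii
\[
\bar m=L(2k+1),\qquad e_L=0,\qquad a_\ell=2(e_{\ell+1}+\bar m),\qquad e_\ell=e_{\ell+1}+a_\ell,\qquad W=3^L\bar m .
\]
Then $e_\ell=(3^{L-\ell}-1)\bar m$, so $e_\ell+\bar m<W$ for all $\ell\ge1$.

\begin{lemma}\label{lem:flat}
Let $\Lambda\ge1$. For each $x\in V$, let $f_x$ be a flow and let $F_x$ be a set of nodes. Suppose that $0<f_y(v)\le\Lambda f_{y'}(v)$ whenever $v\in F_x$ and $y,y'\in B(x,W)$. Put $F_y^+=\bigcup_{x\in B(y,W)}F_x$. Then there are nonnegative functions $\nu_y$ such that
\begin{itemize}
\item[(1)] $\sum_z\nu_y(z)\le2^{O(L)}\Lambda^{4L}f_y(o\to F_y^+)$ for all $y$;
\item[(2)] $\sum_{z\succeq v}\min_{y\in B(x,1)}\nu_y(z)\ge f_x(v)$ for all $x$ and all $v\in F_x$.
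\end{itemize}
\end{lemma}
\begin{proof}
We define labels, addresses and marks, and then check the two claims.

\medskip\noindent\textbf{Labels.}
For $v\in F_x$ we define labels $D_\ell(x,v)\in\{0,\dots,T_\ell\}$, $1\le\ell\le L$. Writing $D_\ell(x,v)$ always implies that $v\in F_x$. Let $D_1(x,v)=|v|$. Given the labels of level $\ell<L$ and a block $I$, put
\[
U_\ell(x,I)=\{u\mid D_\ell(x',u)\notin I\text{ for some }x'\in B(x,a_\ell)\}.
\]
Let $I_\ell^j(x,v)$ be the block of height $j$ that contains $D_\ell(x,v)$. Define $D_{\ell+1}(x,v)$ as the least $j\ge0$ such that
\begin{equation}\label{eq:safe}
f_x\big(v\to U_\ell(x,I_\ell^j(x,v))\big)\le\frac{f_x(v)}{2\Lambda^2}.
\end{equation}
The left side does not increase with $j$, and it vanishes for $j=T_{\ell+1}$. So (\ref{eq:safe}) holds exactly when $j\ge D_{\ell+1}(x,v)$. Informally, a label of level $\ell+1$ is the precision with which the future labels of level $\ell$ can be forecast.

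\medskip\noindent\textbf{Addresses.}
An \emph{address} of level $\ell$ is a sequence $(j_L,\dots,j_\ell)$ of nonnegative integers. For $m\ge0$, we define when an address is \emph{$m$-active} at a pair $(y,u)$ of a vertex and a node. The active addresses of level $L$ are always $(0)$, $(1)$ and $(2)$. Let $\alpha$ have level $\ell+1$ and last entry $j$. Its child $(\alpha,j')$ is $m$-active at $(y,u)$ if there are $v\preceq u$ and $x\in B(y,e_{\ell+1}+m)$ such that
\begin{equation}\label{eq:active}
\alpha\text{ is $m$-active at }(y,v),\qquad D_{\ell+1}(x,v)\le j,\qquad j'\text{ is a landmark of }I_\ell^j(x,v).
\end{equation}
Induction on the length of the address gives the following.

\medskip
$(**)$ An address that is $m$-active at $(y,u)$ is $(m+i)$-active at $(y',u')$ for all $y'\in B(y,i)$ and $u'\succeq u$.

\medskip\noindent\textbf{Marks.}
The set $M_y(u)$ consists of the integers of the following two kinds.
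\begin{itemize}
\item[(a)] The last entry of each address of level 1 that is $\bar m$-active at $(y,u)$.
\item[(b)] The elements of $\Sigma_\tau(y)$, for each $m\in\{1,\dots,\bar m\}$ and each address $\alpha$ that is $m$-active at $(y',u)$ for all $y'\in B(y,k)$. Here $\tau(y')$ is the least $|v|$ such that $v\preceq u$ and $\alpha$ is $m$-active at $(y',v)$.
\end{itemize}
These sets only grow along a path of the tree. Define
\[
\nu_y(z)=(6\Lambda^4)^L\,f_y\big(z\to\{u\in F_y^+\mid |z|\in M_y(u)\}\big).
\]

\noindent\textbf{Proof of (1).}
Run the $f_y$-walk from $o$. We may assume that it visits $F_y^+$ with positive probability, as otherwise $\nu_y=0$. Condition on its first visit to $F_y^+$. In this part, ``active'' means $\bar m$-active at $y$ and the current node. Before that visit, only the three addresses of level $L$ are active.

Let $\alpha$ have level $\ell+1$ and last entry $j$, and follow the walk from the first moment, at or after that visit, at which $\alpha$ is active. Say that the block $I_\ell^j(x,v)$ \emph{appears} when the walk is at $v$ and $x\in B(y,e_{\ell+1}+\bar m)$ has $D_{\ell+1}(x,v)\le j$.

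Suppose that $I$ appears through $(x,v)$. If a different block appears through $(x',u)$ with $u\succeq v$, then $x'\in B(x,a_\ell)$, and so $u\in U_\ell(x,I)$. Since $e_\ell+\bar m<W$, the flows $f_x$ and $f_y$ are within a factor $\Lambda$ on $U_\ell(x,I)\cup\{v\}$. By (\ref{eq:safe}) and $(*)$, the walk visits $U_\ell(x,I)$ from $v$ with probability at most $1/2$.

So each new block is the last new one with conditional probability at least $1/2$. In expectation at most 2 blocks appear, and at most 6 children of $\alpha$ become active. The expected number of active addresses at the end of the walk is thus at most $3(1+6+\dots+6^{L-1})\le6^L$.

Each active address contributes at most $1+\bar m3^L$ marks, and different nodes of the walk have different lengths. Therefore
\[
\sum_z\nu_y(z)\le(6\Lambda^4)^L\cdot6^L(1+\bar m3^L)\cdot f_y(o\to F_y^+).
\]

\noindent\textbf{Proof of (2).}
Fix $x$ and $v\in F_x$, and run the $f_x$-walk from $v$. Put
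\[
p_\ell=(6\Lambda^4)^{\ell-L},\qquad m_\ell=(L-\ell)(2k+1).
\]
Call a node $u\succeq v$ \emph{good} if $u\in F_{x'}$ for some $x'\in B(x,e_1)$, and some $t$ with $|v|\le t\le|u|$ lies in $M_y(u)$ for all $y\in B(x,1)$.

It suffices to show that the walk visits a good node with probability at least $p_1$. Indeed, for $z\succeq v$, let $U_z$ be the set of good nodes $u\succeq z$ for which $t=|z|$ works. For $y\in B(x,1)$ we have $U_z\subseteq F_y^+$, and $f_y\ge f_x/\Lambda$ on $U_z$. Hence
\[
\sum_{z\succeq v}\min_{y\in B(x,1)}\nu_y(z)\ge\frac{(6\Lambda^4)^L}{\Lambda}\sum_{z\succeq v}f_x(z\to U_z)\ge\frac{(6\Lambda^4)^L}{\Lambda}\,p_1f_x(v)\ge f_x(v).
\]

Suppose then that a good node is visited with probability less than $p_1$. Say that the walk \emph{sees} the label $D_\ell(x',u)$ if it visits $u$ and $x'\in B(x,e_\ell)$. We prove the following for $\ell=L,\dots,1$.

\medskip
$(C_\ell)$ There is an address of level $\ell$, with last entry $j$, that is $m_\ell$-active at $(x,v)$, such that each of the following two events has probability at least $p_\ell$: the walk sees a level-$\ell$ label that is at most $j$; the walk sees a level-$\ell$ label that is at least $j$.
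\medskip

For $\ell=L$, take $j=D_L(x,v)$. Now let $\alpha$, with last entry $j$, satisfy $(C_{\ell+1})$, and write $p=p_{\ell+1}$.

With probability at least $p$, the walk reaches a first node $u$ at which some $x'\in B(x,e_{\ell+1})$ has $D_{\ell+1}(x',u)\le j$. Fix one such $x'$ for each such $u$, and let $I(u)=I_\ell^j(x',u)$. By (\ref{eq:active}), $(\alpha,j')$ is $m_{\ell+1}$-active at $(x,u)$ for each landmark $j'$ of $I(u)$. Call $u$ \emph{fresh} if one of these addresses is not $m_\ell$-active at $(x,v)$.

A fresh node is good. To see this, take such an address and let $m=m_{\ell+1}+k+1=m_\ell-k$. By $(**)$, the address is $m$-active at $(y',u)$ for all $y'\in B(x,k+1)$, and it is not $m$-active at $(y',v)$ for any $y'\in B(x,k)$. So the function $\tau$ of (b) is defined on $B(x,k+1)$, and its values on $B(x,k)$ lie between $|v|$ and $|u|$. Extend it to $V$ arbitrarily. Lemma \ref{lem:select} gives the required $t$.

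Since $p_1\le p/2$, the node $u$ exists and is not fresh with probability at least $p/2$. The blocks of height $j$ are linearly ordered. Let $I$ be a median of $I(u)$ given this event, chosen among the values that occur. Then $(\alpha,j')$ is $m_\ell$-active at $(x,v)$ for every landmark $j'$ of $I$. Since $D_\ell(x',u)\in I(u)$, we also have
\begin{equation}\label{eq:median}
\Pr[\text{a level-$\ell$ label}\le\max I\text{ is seen}]\ge\frac p4,\qquad
\Pr[\text{a level-$\ell$ label}\ge\min I\text{ is seen}]\ge\frac p4 .
\end{equation}
If $j=0$, then $I$ has one element, and $(C_\ell)$ follows.

Let $j\ge1$. With probability at least $p$, the walk reaches a first node $u$ at which some $x'\in B(x,e_{\ell+1})$ has $D_{\ell+1}(x',u)\ge j$. There (\ref{eq:safe}) fails for height $j-1$. By $(*)$, our walk goes on to visit $U_\ell(x',I_\ell^{j-1}(x',u))$ with probability at least $1/(2\Lambda^4)$. Recall that $e_\ell=e_{\ell+1}+a_\ell$. So, with probability at least $p/(2\Lambda^4)$, the walk sees two level-$\ell$ labels in different blocks of height $j-1$.

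In that case it sees a label at most $\min I$, or a label at least $\max I$, or a label in each half of $I$. One of these three events has probability at least $p/(6\Lambda^4)=p_\ell$. Let $j'$ be $\min I$, $\max I$, or the first element of the upper half of $I$, respectively. Together with (\ref{eq:median}), this shows that $(\alpha,j')$ satisfies $(C_\ell)$.

Finally, consider the last entry $j$ in $(C_1)$. Labels of level 1 are lengths, so the first event gives $|v|\le j$. By the second event, with probability at least $p_1$ the walk visits a node $u$ with $|u|\ge j$ that lies in $F_{x'}$ for some $x'\in B(x,e_1)$. Since $m_1+1\le\bar m$, fact $(**)$ and rule (a) give $j\in M_y(u)$ for all $y\in B(x,1)$. So $u$ is good, a contradiction.
\end{proof}

\section{Proof of Lemma \ref{lem:charge}}\label{app:charge}
\begin{proof}
Let $P=8L+3$ and $R=(2P+1)W=O(L^26^L)$. Define $g_x^i=\min_{y\in B(x,i)}\mu_y$. A pointwise minimum of flows is a flow. For a pair $(x,v)$, write
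\[
\gamma_i=g_x^{(2i-1)W}(v),\qquad i=1,\dots,P+1 .
\]
This sequence does not increase, and $\gamma_{P+1}$ is the right side of (\ref{eq:cover}).

Fix integers $q\ge0$ and $1\le i\le P$. Put $\Lambda=2^{q+1}$, $A=2^{q(4L+1)-1}$ and $f_x=g_x^{2iW}$. For $y\in B(x,W)$ we have
\[
\gamma_{i+1}\le f_y(v)\le\gamma_i\qquad\text{and}\qquad\gamma_1\le\mu_y(v).
\]
So Lemma \ref{lem:flat} applies to each of the following two choices of the sets $F_x$.

\medskip\noindent\textbf{(a)} $F_x=\{v\mid\gamma_{P+1}>0,\ \gamma_i\le\Lambda\gamma_{i+1},\ \gamma_1\ge A\gamma_i\}$.

Here $f_y\le\mu_y/A$ on $F_y^+$, so $f_y(o\to F_y^+)\le\mu_y(o)/A$. For $v\in F_x$ we have $f_x(v)\ge\gamma_{P+1}$. We keep the functions given by Lemma \ref{lem:flat}.

\medskip\noindent\textbf{(b)} $F_x=\{v\mid\gamma_{P+1}>0,\ \gamma_i\le\Lambda\gamma_{i+1},\ \gamma_{i+1}\ge A\gamma_{P+1}\}$.

Here $f_y(o\to F_y^+)\le\mu_y(o)$. For $v\in F_x$ we have $f_x(v)\ge A\gamma_{P+1}$. We divide the functions given by Lemma \ref{lem:flat} by $A$.

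\medskip
In both cases the functions satisfy (\ref{eq:cover}) for all $v\in F_x$, and the function of $y$ has total mass at most
\[
2^{O(L)}\Lambda^{4L}\mu_y(o)/A=2^{O(L)}\,2^{-q}\mu_y(o).
\]
Let $\nu_y$ be the sum of these functions over all $q$, all $i$ and both cases. Then (\ref{eq:mass}) holds with $K=2^{O(L)}$.

It remains to show that every pair $(x,v)$ with $\gamma_{P+1}>0$ falls under one of the choices. Take $q\ge0$ with $2^{qP}\le\gamma_1/\gamma_{P+1}<2^{(q+1)P}$. Some $i$ has $\gamma_i/\gamma_{i+1}\le2^{q+1}=\Lambda$. For this $i$,
\[
\frac{\gamma_1}{\gamma_i}\cdot\frac{\gamma_{i+1}}{\gamma_{P+1}}\ge2^{qP-q-1}\ge A^2 .
\]
One of the two factors is at least $A$. So $v\in F_x$ in case (a) or in case (b), and (\ref{eq:cover}) follows.
\end{proof}

\end{document}
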